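# A short proof of the edit distance theorem for powers of cycles, at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berikkyzy, Martin and Peck determined the edit distance function of the graphs with no induced $C_h^t$ for $h\ge 2t(t+1)+1$, except at small densities when $t+1$ divides $h$. We give a short proof in which one double count replaces their analysis of long cycles and longest paths. The same proof covers the missing densities.

## 1. Introduction

Let $H=C_h^t$ be the graph on $\mathbb Z_h$ in which distinct vertices are adjacent when their cyclic distance is at most $t$. Consider the $n$-vertex graphs with $\lfloor p\binom n2\rfloor$ edges, and the largest number of edge changes that any of them needs in order to have no induced copy of $H$. The *edit distance function* $\operatorname{ed}(p)$ is the limit of this number divided by $\binom n2$.

A *colored regularity graph* (CRG) is a complete graph $K$ whose vertices are white or black and whose edges are white, black or gray. We say that $H$ *embeds* in $K$, and write $H\mapsto K$, if there is a map $V(H)\to V(K)$ such that:

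- the preimage of each white vertex is independent, and that of each black vertex is a clique;
- there are no edges between the preimages of the ends of a white edge, and all edges are present between the preimages of the ends of a black edge.

Let $M$ be the symmetric matrix indexed by $V(K)$ whose entry is $p$ for a white vertex or edge, $1-p$ for a black vertex or edge, and $0$ for a gray edge. Put
$$g_K(p)=\min\Big\{x^{\mathsf T}Mx:\ x\ge0,\ \sum_v x_v=1\Big\}.$$
The only result we use without proof is the general formula of Balogh and Martin [3], which builds on work of Alon and Stav [2]:
$$\operatorname{ed}(p)=\inf\{g_K(p): H\not\mapsto K\}\qquad(0\le p\le 1).\tag{1}$$
In particular $\operatorname{ed}$ is concave, since it is an infimum of affine functions of $p$.

Let $K(r,s)$ be the CRG with $r$ white vertices, $s$ black vertices and all edges gray. Let $\gamma(p)$ be the minimum of $g_{K(r,s)}(p)$ over the pairs with $H\not\mapsto K(r,s)$. Thus $\operatorname{ed}\le\gamma$.

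For $0\le a\le t$ put $\ell_a=\lceil h/(t+a+1)\rceil$. Let $f(p)$ be the minimum of the numbers
$$\frac{p(1-p)}{a(1-p)+(\ell_a-1)p}\quad(0\le a\le t),\qquad\text{together with }\ \frac p{t+1}\ \text{ if }(t+1)\nmid h.$$
The term with $a=0$ is read as $(1-p)/(\ell_0-1)$.

**Theorem 1.** *Let $t\ge1$ and $h\ge 2t(t+1)+1$. Then $\operatorname{ed}(p)=\gamma(p)=f(p)$ for every $p\in[0,1]$.*

### Previous results

For ordinary cycles, Marchant and Thomason [7] settled $C_4$, and Martin [8] settled the other lengths up to $9$. Peck [10] settled odd cycles, and even cycles for $p\ge1/\lceil h/3\rceil$.

The main theorem of Berikkyzy, Martin and Peck [4] is Theorem 1 under the extra assumption that $p\ge1/\ell_t$ when $(t+1)\mid h$. Building on it, Kathapurkar and Mycroft [6] lowered this threshold to order $h^{-2}$ for fixed $t$ and $h\ge4t(2t+1)$. They also completed the cases $C_{10}$ and $C_{12}$.

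### What is new

**A simpler proof.** The hard case in [4] is that of a CRG with $a<t$ white vertices. It is handled there by:

- degree and codegree estimates;
- a two-case lemma excluding all long gray cycles;
- a Hamiltonicity argument and a structure lemma for longest paths;
- further arguments for $a=t-1$, different for $p\ge1/\ell_t$ and $p<1/\ell_t$.

Lemma 2 replaces all of these, with no case distinction on $a<t$ or on $p\le 1/2$. It uses only the classical Erdős–Gallai edge bound, whose short proof is included in the appendix. The routine steps, Lemmas 3–5, are known in substance and are proved here in full.

**A stronger theorem.** There is no restriction on $p$. To my knowledge, the small densities left open in [4] and [6] had not been settled, even for ordinary cycles of even length at least $14$.

## 2. The key lemma

We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $y(S)=\sum_{v\in S}y_v$.

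**Erdős–Gallai bound [5].** *Let $c\ge2$. A graph on $n\ge1$ vertices with no cycle longer than $c$ has at most $c(n-1)/2$ edges.*

We apply this bound to the edges meeting one neighborhood. Nikiforov [9] uses a similar unweighted count for graphs with a forbidden even cycle. Working at a vertex of largest weight is a familiar device from spectral graph theory.

**Lemma 2.** *Let $k\ge3$ be an integer and let $\lambda\ge1$. Let $F$ be a graph with no cycle of length $k$ or $k+1$. Suppose that $F$ has vertex weights $y_v$, with total $W$, such that*
$$0<y_v\le1\quad\text{and}\quad y(N[v])=W-\lambda+\lambda y_v\qquad\text{for every }v.\tag{2}$$
*Then $W\le\max\{k-1,\ \lambda+(k-1)/2\}$.*

**Proof.** Put $m=(k-1)/2$ and $D=W-\lambda$. Suppose for a contradiction that $W>2m$ and $D>m$. Let $u$ be a vertex of largest weight, and put $\mu=y_u$ and $X=N[u]$. Since
$$\mu|X|\ge y(X)=D+\lambda\mu\ge\mu W,$$
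we have $|X|\ge W$. Let $G$ be the spanning subgraph of $F$ formed by the edges with at least one end in $X$.

*The graph $G$ has no cycle of length at least $k$.* Such a cycle would have length at least $k+2$. It would therefore contain a path $v_1\dots v_k$ that avoids $u$ and has $v_1\in X$: start just after $u$ if $u$ is on the cycle, and otherwise at any of its vertices in $X$. The edge $v_{k-1}v_k$ has an end $v_j$ in $X$. Then $uv_1\dots v_ju$ is a cycle in $F$ of length $k$ or $k+1$, which is impossible.

*The double count.* Let $S$ be a vertex set containing $u$, and count the adjacent ordered pairs in $X\times S$. Each comes from an edge of $G[X\cup S]$, and an edge is counted twice only if it lies in $G[X\cap S]$. Both of these sets contain $u$, so the Erdős–Gallai bound gives
$$\sum_{v\in X}|N(v)\cap S|\le m(|X\cup S|-1)+m(|X\cap S|-1)=m(|X|+|S|-2).$$
Take $S=\{w:y_w>\theta\}$ and integrate over $0\le\theta<\mu$. This yields
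$$\sum_{v\in X}y(N(v))\le m(\mu|X|+W-2\mu).$$
By (2), $y(N(v))=D+(\lambda-1)y_v$, so the left side equals $D|X|+(\lambda-1)(D+\lambda\mu)$. Since $D-m\mu>0$ and $|X|\ge W$, we obtain
$$
\begin{aligned}
0&\ge (D-m\mu)W+(\lambda-1)(D+\lambda\mu)-m(W-2\mu)\\
&=(1-\mu)\big[(D-m)W+(\lambda-1)D\big]+\mu\big[(W-1)(W-2m)\big].
\end{aligned}
$$
To check the identity, note that both sides are affine in $\mu$ and agree at $\mu=0$ and $\mu=1$. Both square brackets are positive and $0<\mu\le1$, a contradiction. ∎

## 3. From a CRG to a weighted graph

Condition (2) is the optimality condition for $g_K(p)$. The next lemma is the standard symmetrization of [7, 8].

Call a CRG *reduced* if it has no black edge and every edge at a white vertex is gray. Its *gray graph* is the graph formed by its black vertices and the gray edges between them.

**Lemma 3.** *Let $0<p\le1/2$ and $\lambda=(1-p)/p$. From any CRG one can delete vertices, without changing $g=g_K(p)$, to obtain a reduced CRG whose gray graph has weights satisfying (2) and*
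$$\frac{1-p}{g}=a\lambda+W,\tag{3}$$
*where $a$ is the number of remaining white vertices.*

**Proof.** Choose a minimizing vector $x$ with smallest support, and delete the vertices of weight zero. We have $g>0$, and Lagrange multipliers give $(Mx)_v=g$ for every remaining $v$.

Moving all the weight of $v$ to $u$ therefore changes $x^{\mathsf T}Mx$ by $x_v^2(M_{uu}+M_{vv}-2M_{uv})$. If $uv$ were black, this change would be at most $0$, contrary to the choice of $x$. So there is no black edge.

Let $u$ be a white vertex, and let $T$ consist of $u$ and the vertices joined to it by white edges. Then $g=(Mx)_u=p\,x(T)$. Moving all the weight of $T$ to $u$ gives the value
$$p\,x(T)^2+\sum_{v,w\notin T}M_{vw}x_vx_w\le g\,x(T)+\sum_{v\notin T}x_v(Mx)_v=g.$$
By the choice of $x$, we have $T=\{u\}$. Hence the CRG is reduced, and $x_u=g/p$.

Put $y=(1-p)x/g$, and let $W$ be the total $y$-weight of the black vertices. Each white vertex has $y$-weight $\lambda$, which gives (3). At a black vertex $v$, the equation $(Mx)_v=g$ becomes
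$$y_v+\frac{W-y(N[v])}{\lambda}=1,$$
with $N[v]$ taken in the gray graph. This gives (2). ∎

## 4. Embedding powers of cycles

From now on $h\ge2t(t+1)+1$. The two lemmas of this section are the elementary embedding facts from [4].

**Lemma 4.** *For $0\le a\le t$ we have $H\not\mapsto K(a,\ell_a-1)$. If $(t+1)\nmid h$, then $H\not\mapsto K(t+1,0)$.*

**Proof.** Every clique of $H$ lies in an arc of $t+1$ consecutive vertices. Indeed, a clique containing $0$ has representatives in $[-t,t]$. Any two of them differ by at most $2t<h-t$, so adjacency forces them to differ by at most $t$.

Suppose that $a$ independent sets and $s$ cliques cover $H$. Enclose each clique in such an arc, and extend the arc forward by $a$ vertices. If a vertex $v$ missed all the extended arcs, then $\{v-a,\dots,v\}$ would miss all $s$ cliques. But this set is a clique of size $a+1$, which $a$ independent sets cannot cover. Hence $s(t+a+1)\ge h$, that is, $s\ge\ell_a$.

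The second claim holds because an independent set has at most $\lfloor h/(t+1)\rfloor$ vertices. ∎

**Lemma 5.** *Let $K$ be a reduced CRG with $a$ white vertices and gray graph $F$, and suppose that $H\not\mapsto K$.*

1. *If $a<t$, then $F$ has no cycle of length $k$ with $\ell_a\le k\le h/t$.*
2. *If $a=t$, then $F$ has at most $\ell_t-1$ vertices.*
3. *If $a>t$, then $(t+1)\nmid h$ and $K=K(t+1,0)$.*

**Proof.** One construction serves for all three parts. Cut $\mathbb Z_h$ into blocks of consecutive vertices. Split each block into a *head* of at most $a$ vertices followed by a *tail* of at most $t+1$ vertices. Either may be empty, but a block with a nonempty head must have at least $t+1$ vertices.

Send the $j$th vertex of every head to the $j$th white vertex, and send the nonempty tails to distinct black vertices. The $j$th vertices of two heads are at cyclic distance at least $t+1$, and each tail is a clique. So this map is an embedding, provided that any two tails joined by an edge of $H$ go to adjacent vertices of $F$.

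(1) Suppose that $F$ has such a cycle. Since $tk\le h\le(t+a+1)k$, we can use $k$ blocks with sizes between $t$ and $t+a+1$. Give a block of size $b$ a tail of size $\min\{b,t+1\}$. Every tail has at least $t$ vertices, so only cyclically consecutive tails can be joined by an edge. Sending the tails in order around the cycle embeds $H$.

(2) Since $\ell_t\ge2$, we have
$$(t+1)\ell_t\le(2t+1)(\ell_t-1)+1\le h\le(2t+1)\ell_t.$$
So we can use $\ell_t$ blocks with sizes between $t+1$ and $2t+1$, each with a head of size $t$. No two tails are joined by an edge. Thus any $\ell_t$ black vertices would give an embedding.

(3) Write $h=q(t+1)+r$ with $0\le r\le t$, and note that $q\ge t$. Start with $q$ blocks, each consisting of a head of size $t+1$. If $r=0$, this embeds $H$. If $K$ has a black vertex, give one block a tail of size $r$. If $a\ge t+2$, instead lengthen $r$ of the heads by one. Each case gives an embedding, so none occurs. ∎

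## 5. Proof of Theorem 1

**The upper bound.** For $0<p<1$, the Cauchy–Schwarz inequality gives
$$g_{K(r,s)}(p)=\Big(\frac rp+\frac s{1-p}\Big)^{-1}.$$
By Lemma 4, $\operatorname{ed}(p)\le\gamma(p)\le f(p)$. At $p=0$ and $p=1$ all three functions vanish, as shown by $K(1,\ell_1-1)$ and $K(0,\ell_0-1)$ respectively. It remains to prove $\operatorname{ed}(p)\ge f(p)$ for $0<p<1$.

**Three inequalities.** The hypothesis on $h$ says that $\ell_0\ge2t+1$. We need the following consequences.

(A) *For $a<t$, we have $\ell_a\ge3$ and $\ell_a+1\le h/t$.* Indeed, $h>4t\ge2(t+a+1)$, and $h>(t+1)(\ell_0-1)\ge t(\ell_0+1)\ge t(\ell_a+1)$.

(B) *For $a<t$, we have $\ell_a\le2\ell_{a+1}-1$.* Put $b=t+a+1$ and $\ell=\ell_{a+1}$. Both are at least $2$, so $b\ell\ge b+\ell$, and hence $(2\ell-1)b\ge\ell(b+1)\ge h$.

(C) *For $a\le t$, we have $\ell_a\le\ell_0-a$.* Indeed, $(\ell_0-a)(t+a+1)=\ell_0(t+1)+a(\ell_0-t-a-1)\ge h$.

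**The lower bound for $0<p\le1/2$.** Put $\lambda=(1-p)/p$. Then $\Phi=(1-p)/f(p)$ is the maximum of the numbers
$$a\lambda+\ell_a-1\quad(0\le a\le t),\qquad\text{together with }(t+1)\lambda\text{ if }(t+1)\nmid h.$$
Let $K$ be any CRG with $H\not\mapsto K$. Deleting vertices preserves this property, so we may assume that $K$ is as in the conclusion of Lemma 3. By (1) and (3), it suffices to show that $a\lambda+W\le\Phi$. We use the three parts of Lemma 5.

- If $a>t$, then $(t+1)\nmid h$ and $a\lambda+W=(t+1)\lambda\le\Phi$.
- If $a=t$, then $W\le\ell_t-1$, because each black vertex has weight at most $1$. So $a\lambda+W\le\Phi$.
- If $a<t$, then by (A) the gray graph has no cycle of length $\ell_a$ or $\ell_a+1$. Lemma 2 with $k=\ell_a$, followed by (B), gives
$$a\lambda+W\le\max\{a\lambda+\ell_a-1,\ (a+1)\lambda+\ell_{a+1}-1\}\le\Phi.$$

**The lower bound for $1/2<p<1$.** As in [4], this follows from concavity. By the range just proved, (C), and $t+1\le\ell_0-1$,
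$$\operatorname{ed}(1/2)=f(1/2)=\frac1{2(\ell_0-1)}.$$
Since $\operatorname{ed}(1)=0$, concavity gives
$$\operatorname{ed}(p)\ge2(1-p)\operatorname{ed}(1/2)=\frac{1-p}{\ell_0-1}\ge f(p).$$
This completes the proof. ∎

**Remark.** The auxiliary identity $\gamma=f$ is stated in [4] for the wider range $h\ge\max\{t(t+1),4\}$. The arguments of Section 4 give this too. In that range Lemma 5(3) holds with the same proof. The construction in Lemma 5(1), with $\ell_a$ blocks of size at most $t+a+1$, embeds $H$ in $K(a,\ell_a)$ for every $a\le t$. Lemma 4 needs only $h>3t$, which fails only for $C_6^2=K_{2,2,2}$. For that graph every $\ell_a$ equals $2$, and Lemma 4 holds because deleting a clique leaves a triangle.

## Appendix. Proof of the Erdős–Gallai bound

This is a known argument by path rotations; a refined version appears in [1].

Use induction on $n$, and assume that the graph has an edge. Let $P=v_0\dots v_r$ be a longest path. If $w_0\dots w_r$ is a longest path and $w_i$ is adjacent to $w_r$, its *rotation* at $w_i$ is the path $w_0\dots w_iw_rw_{r-1}\dots w_{i+1}$. We allow $i=r-1$.

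Let $L$ be the set of last vertices of the paths obtained from $P$ by repeated rotations. Then $v_r\in L$ and $v_0\notin L$. Each $z\in L$ has all its neighbors on $P$. Rotating a path that ends in $z$ at distinct neighbors of $z$ gives distinct last vertices, so $\deg z\le|L|$.

Let $v_j$ be the first vertex of $P$ with a neighbor in $L$, and put $C=\{v_j,\dots,v_r\}$. No rotation occurs at $v_0,\dots,v_{j-1}$, so all our paths begin with $v_0\dots v_j$. Thus $C$ contains $L$ and all neighbors of $L$. One of our paths ends at a neighbor of $v_j$, so $C$ is the vertex set of a cycle or of an edge. Hence $|C|\le c$.

Twice the number of edges meeting $L$ is
$$\sum_{z\in L}\deg z+e(L,C\setminus L)\le|L|^2+|L|(c-|L|)=c|L|.$$
By induction, at most $c(n-|L|-1)/2$ edges avoid $L$. The total is at most $c(n-1)/2$. ∎

## References

[1] R. Adak and L. S. Chandran, Vertex-based localization of Erdős–Gallai theorems for paths and cycles, arXiv:2504.01501.

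[2] N. Alon and U. Stav, What is the furthest graph from a hereditary property?, *Random Structures Algorithms* 33 (2008), 87–104.

[3] J. Balogh and R. Martin, Edit distance and its computation, *Electron. J. Combin.* 15 (2008), R20.

[4] Z. Berikkyzy, R. R. Martin and C. Peck, On the edit distance of powers of cycles, *Discrete Math.* 342 (2019); arXiv:1509.07438.

[5] P. Erdős and T. Gallai, On maximal paths and circuits of graphs, *Acta Math. Acad. Sci. Hungar.* 10 (1959), 337–356.

[6] A. Kathapurkar and R. Mycroft, Removing induced powers of cycles from a graph via fewest edits, arXiv:2307.14260.

[7] E. Marchant and A. Thomason, Extremal graphs and multigraphs with two weighted colours, in *Fete of Combinatorics and Computer Science*, Bolyai Soc. Math. Stud. 20 (2010), 239–286.

[8] R. Martin, The edit distance function and symmetrization, *Electron. J. Combin.* 20(3) (2013), P26.

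[9] V. Nikiforov, Degree powers in graphs with a forbidden even cycle, *Electron. J. Combin.* 16 (2009), R107.

[10] C. Peck, *On the edit distance from a cycle- and squared cycle-free graph*, thesis, Iowa State University, 2013.
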